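# Tilting objects for truncated preprojective algebras: the exact class of quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be a finite acyclic quiver and $\Pi_w$ the graded factor of its preprojective algebra attached to an element $w$ of the Coxeter group. We prove that $\underline{\mathrm{Sub}}^{\mathbb Z}\Pi_w$ has a tilting object for every $w$ if and only if, along every cycle of the underlying graph of $Q$, the numbers of forward and backward arrows differ by at most one. In that case the category is always the derived category of an algebra of global dimension at most two. For arbitrary $Q$ we give a sufficient condition and an obstruction for individual $w$. Together they give an exact criterion for a class of elements that includes all reduced powers of Coxeter elements.

## 1. Introduction

Let $k$ be an algebraically closed field and $Q$ a finite acyclic quiver, with double $\overline Q$, preprojective algebra $\Pi$ and Coxeter group $W_Q$. Modules are finitely generated left modules unless stated otherwise. The path $ab$ is $a$ followed by $b$, and $a^{**}=a$. We grade $\Pi$ by $\deg\alpha=0$ and $\deg\alpha^*=1$ for $\alpha\in Q_1$.

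We write a reduced expression $w=s_{u_1}\cdots s_{u_l}$ as a word $\mathbf w=u_1\cdots u_l$. Subwords need not be consecutive. Following [BIRS], put
$$I_u=\Pi(1-e_u)\Pi,\qquad \Pi_w=\Pi/I_{u_1}\cdots I_{u_l}.$$
We study the triangulated category
$$\mathcal T(Q,w)=\underline{\mathrm{Sub}}^{\mathbb Z}\,\Pi_w ,$$
the stable category of graded submodules of graded free $\Pi_w$-modules. We ignore the trivial case $w=1$.

An object $M$ with $\operatorname{thick}M=\mathcal T(Q,w)$ is *silting* if $\operatorname{Hom}(M,M[j])=0$ for $j>0$. It is *tilting* if this holds for all $j\neq0$.

### Previous results

Let $c$ be the Coxeter element determined by the orientation of $Q$.

* Kimura [K1] proved that if $w$ is $c$-sortable, then $\mathcal T(Q,w)$ has a tilting object whose endomorphism algebra has global dimension at most two.
* In [K2] he proved the same when $w$ has a $c$-starting or $c$-ending reduced expression. He also proved that a silting object always exists.
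* Kimura, Minamoto and Yamaura [KMY] gave a sufficient condition for the existence of tilting objects over general 1-Iwanaga–Gorenstein algebras. They deduced that $\mathcal T(Q,w)$ has a tilting object for **every** $w$ when the underlying graph of $Q$ is a **tree**.

To my knowledge these are the strongest results available, and no pair $(Q,w)$ without a tilting object has been recorded.

### New results

A *cycle* is a closed path $\gamma=a_0\cdots a_{n-1}$ in $\overline Q$, with $n\ge2$, whose $n$ arrows have distinct sources. It has $q(\gamma)=\deg\gamma$ backward arrows and $p(\gamma)=n-q(\gamma)$ forward arrows. Both numbers are positive because $Q$ is acyclic. Call $Q$ **nearly balanced** if $|p(\gamma)-q(\gamma)|\le1$ for every cycle $\gamma$.

**Theorem A.** *For a finite acyclic quiver $Q$ the following are equivalent.*

1. *$\mathcal T(Q,w)$ has a tilting object for every $w\in W_Q$.*
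2. *For every $w\in W_Q$ there is a triangle equivalence $\mathcal T(Q,w)\simeq \mathsf D^{\rm b}(\operatorname{mod}\Lambda)$, where $\Lambda$ is a finite dimensional algebra with $\operatorname{gl.dim}\Lambda\le2$.*
3. *$Q$ is nearly balanced.*

Nearly balanced quivers include trees with arbitrary edge multiplicities and all acyclic quivers with three vertices. They also include Hasse quivers of graded posets, and the source–sink orientations of any bipartite graph.

A smallest quiver that is not nearly balanced is $1\to2\to3\to4$ with an additional arrow $1\to4$. We show that for this quiver and $w=(s_4s_3s_2s_1)^2$ there is no tilting object.

Theorem A follows from two results about individual elements, valid for every $Q$. Fix a reduced word $\mathbf w$ for $w$ and extend it periodically by $u_{i+l}=u_i$ for $i\in\mathbb Z$. For a letter $v$ of $\mathbf w$ and $z\in\mathbb Z$, put
$$Z_v=\{i\in\mathbb Z: u_i=v\},\qquad \operatorname{nx}_v(z)=\min\{i\in Z_v: i>z\}.$$

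An arrow $u\to v$ of $\overline Q$ is **linked** if $uvuv$ or $vuvu$ is a subword of the finite word $\mathbf w$. A **marking** of $\mathbf w$ is a choice of $x_v\in Z_v$, for each letter $v$ of $\mathbf w$, such that
$$x_u<x_v<x_u+l\qquad\text{for every linked arrow }u\to v\text{ of }Q .$$

**Theorem B.** *If some reduced word for $w$ has a marking, then $\mathcal T(Q,w)$ has a tilting object whose endomorphism algebra $\Lambda$ has global dimension at most two, and $\mathcal T(Q,w)\simeq\mathsf D^{\rm b}(\operatorname{mod}\Lambda)$.*

In the $c$-sortable and $c$-starting cases, the first occurrences of the letters form a marking. In the $c$-ending case the last occurrences do.

A **race** for $\mathbf w$ consists of positive integers $r,N$ and the following data:

* arrows $a_i:v_i\to v_{i+1}$ of $\overline Q$ ($i\in\mathbb Z$) between letters of $\mathbf w$, with $a_{i+r}=a_i$ and $a_{i+1}\ne a_i^*$;
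* integers $x_i,y_i\in Z_{v_i}$ ($i\in\mathbb Z$) with $x_i<y_i<x_i+l$ and
$$x_{i+1}=\operatorname{nx}_{v_{i+1}}(x_i),\quad y_{i+1}=\operatorname{nx}_{v_{i+1}}(y_i),\quad x_{i+r}=x_i+Nl,\quad y_{i+r}=y_i+Nl .$$

We say that the race has $N$ *laps* and *degree* $b=\deg(a_0\cdots a_{r-1})$. Note that $b\geq 1$.

**Theorem C.** *Suppose that some reduced word for $w$ has a race with $N>b$. Then every silting object $M$ of $\mathcal T(Q,w)$ satisfies $\operatorname{Hom}(M,M[-j])\neq0$ for some $j\ge 2(N-b)/b$. In particular, $\mathcal T(Q,w)$ has no tilting object.*

Call $\mathbf w$ **alternating** if, for every linked arrow $u\to v$, the elements of $Z_u$ and $Z_v$ alternate along $\mathbb Z$. Examples are the words in which no letter occurs more than twice, and the powers of any ordering of $Q_0$.

**Theorem D.** *If $w$ has an alternating reduced word $\mathbf w$, then $\mathcal T(Q,w)$ has a tilting object if and only if $\mathbf w$ has a marking.*

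When $Q$ is not nearly balanced and $\mathbf w$ is not alternating, I do not claim that Theorems B and C decide every individual case.

The proofs have two main ingredients. Section 3 shows that $\mathcal T(Q,w)$ does not depend on the degrees of unlinked arrows. Section 5 shows that a race produces a Nakayama algebra whose Tor groups are direct summands of those of $\Pi_w$. When $N>b$, these Tor groups lie in degrees too low for a tilting object to exist.

## 2. Preliminaries

Fix $\mathbf w=u_1\cdots u_l$. Put $A=\Pi_w$ and $D=\operatorname{Hom}_k(-,k)$. Degree shifts are given by $X(g)_h=X_{g+h}$. We use the following known facts.

**(F1)** [BIRS, §III.2]. The algebra $A$ is finite dimensional, of self-injective dimension at most one on both sides. Hence
$$\operatorname{Sub}A=\{X:\operatorname{Ext}_A^{>0}(X,A)=0\}.$$
This subcategory is closed under extensions among finite dimensional $\Pi$-modules.

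By [Bu], $\mathcal T(Q,w)\simeq \mathsf D^{\rm b}(\operatorname{mod}^{\mathbb Z}A)/\mathsf K^{\rm b}(\operatorname{proj}^{\mathbb Z}A)$, so every graded module defines an object of $\mathcal T(Q,w)$. For graded modules $X,Y$ we have
$$\operatorname{Hom}_{\mathcal T(Q,w)}(X,Y[j])=\operatorname{Ext}^j_{\operatorname{mod}^{\mathbb Z}A}(X,Y)$$
for $j\ge2$, and also for $j=1$ if $X\in\operatorname{Sub}A$.

**(F2)** [BIRS, §III.2 and Theorem III.4.1], in the conventions of [K1, §§2, 5]. Put $T_i=(\Pi/I_{u_1}\cdots I_{u_i})e_{u_i}$ and $T=\bigoplus_{i=1}^lT_i$. As ungraded modules,
$$\operatorname{add}T=\{X\in\operatorname{Sub}A:\operatorname{Ext}^1_A(T,X)=0\}.$$
Let $i^+$ be the next position of the letter $u_i$ in the finite word $\mathbf w$, or $l+1$ if there is none. If $i^+=l+1$, then $T_i$ is projective. The algebra $\operatorname{End}_A(T)$ is generated by:

* the idempotents of the summands $T_i$;
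* the canonical surjections $T_{i^+}\to T_i$;
* the maps $T_i\to T_j$ given by right multiplication by an arrow $u_i\to u_j$ of $\overline Q$, where $i<j<i^+\le j^+$.

**(F3)** [Ri]. As $kQ$-modules, $\Pi_i\cong\tau^{-i}(kQ)$. So for $i\ge1$ the module $\Pi_i$ has no nonzero projective summand. Since $kQ$ is hereditary, $\operatorname{Hom}_{kQ}(\Pi_i,kQ)=0$ for $i\ge1$.

**(F4)** [KMY], [Ke]. Let $R$ be a finite dimensional non-negatively graded Iwanaga–Gorenstein algebra with $\operatorname{gl.dim}R_0<\infty$. The endomorphism algebra $\Lambda$ of any tilting object of $\underline{\mathrm{CM}}^{\mathbb Z}R$ has finite global dimension. Consequently there is a triangle equivalence $\underline{\mathrm{CM}}^{\mathbb Z}R\simeq\mathsf D^{\rm b}(\operatorname{mod}\Lambda)$ sending the tilting object to $\Lambda$.

**(F5)** [AI, Propositions 2.17 and 2.23]. If $M$ is silting, then $\{X:\operatorname{Hom}(M,X[j])=0\ \forall j>0\}$ is the closure of $\{M[i]:i\ge0\}$ under extensions and direct summands.

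**Lemma 2.1.** *The algebra $A$ is the quotient of $k\overline Q$ by the sum of two ideals: the preprojective ideal, and the span of the paths whose vertex sequence is not a subword of $\mathbf w$.*

*Proof.* As $\overline Q$ has no loops, the ideal $J_u$ of $k\overline Q$ generated by $1-e_u$ is spanned by all paths except $e_u$. So $J=J_{u_1}\cdots J_{u_l}$ is spanned by paths. We show by induction on $l$ that a path $\rho$ lies outside $J$ exactly when its vertex sequence is a subword of $u_1\cdots u_l$. The case $l=0$ is clear.

Put $J'=J_{u_2}\cdots J_{u_l}$. If $\rho$ does not start at $u_1$, then $\rho\in J$ if and only if $\rho\in J'$. If $\rho$ starts at $u_1$, then $\rho\in J$ if and only if $\rho$ is nontrivial and deleting its first arrow gives a path in $J'$. Failing to be a subword obeys the same recursion. ∎

In particular, when studying one element $w$ we may replace $Q$ by its full subquiver on the letters of $\mathbf w$. **From now until the end of Section 5 we assume that every vertex occurs in $\mathbf w$.**

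We need gradings other than $\deg$. Let $G$ be $\mathbb Z$ or $\mathbb Z^2$. A *grading of weight* $\omega\in G$ is a map $d:\overline Q_1\to G$ with $d(a)+d(a^*)=\omega$ for all $a$. It makes $\Pi$, $A$ and $T$ $G$-graded.

Let $\mathcal T_d$ be the stable category of the Frobenius category of $G$-graded $A$-modules that lie in $\operatorname{Sub}A$. It is Hom-finite and Krull–Schmidt, and
$$\underline{\operatorname{Hom}}_A(X,Y)=\bigoplus_{g\in G}\operatorname{Hom}_{\mathcal T_d}(X,Y(g)).\tag{2.1}$$
We have $\mathcal T_{\deg}=\mathcal T(Q,w)$. The next lemma is a routine extension of facts used in [K2] for $d=\deg$.

**Lemma 2.2.** *Let $d$ have weight $\omega$, and put $\mathcal U=\operatorname{add}\{T(g):g\in G\}\subset\mathcal T_d$.*

1. *There are natural isomorphisms $\operatorname{Hom}(X,Y)\cong D\operatorname{Hom}(Y,X(-\omega)[2])$ in $\mathcal T_d$.*
2. *$\operatorname{Hom}(\mathcal U,\mathcal U[1])=0$, and every object of $\mathcal T_d$ is the cone of a morphism in $\mathcal U$.*

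*Proof.* (1) For finite dimensional graded $\Pi$-modules $X,Y$, the graded space $\operatorname{Ext}^1_\Pi(X,Y)$ is the middle cohomology of the standard complex
$$\bigoplus_v\operatorname{Hom}_k(e_vX,e_vY)\to\bigoplus_{a:u\to v}\operatorname{Hom}_k(e_vX,e_uY)(d(a))\to\bigoplus_v\operatorname{Hom}_k(e_vX,e_vY)(\omega).$$
The trace pairing, matching $a$ with $a^*$ up to sign, identifies its dual with the complex for $(Y,X)$; see [CB, Lemma 1] and [GLS, §8]. Since $-d(a)=d(a^*)-\omega$, this gives
$$D\operatorname{Ext}^1_\Pi(X,Y)\cong\operatorname{Ext}^1_\Pi(Y,X)(-\omega).$$
By (F1), $\operatorname{Ext}^1_\Pi=\operatorname{Ext}^1_A$ on $\operatorname{Sub}A$. Take degree zero parts and replace $Y$ by $Y[-1]$.

(2) The vanishing follows from (F2). Given $X$, a homogeneous basis of $\operatorname{Hom}_A(T,X)$ defines a graded map $U_0\to X$, where $U_0$ is a sum of shifts of $T$. It is a right $\operatorname{add}T$-approximation, and it is surjective because $A\in\operatorname{add}T$.

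Its kernel $U_1$ lies in $\operatorname{Sub}A$ and satisfies $\operatorname{Ext}^1_A(T,U_1)=0$. By (F2), the identity of $U_1$ is a sum of ungraded maps that factor through $T$. Taking degree zero components shows that $U_1$ is a graded summand of a sum of shifts of $T$. Now $X$ is the cone of $U_1\to U_0$. ∎

## 3. Only linked arrows matter

**Theorem 3.1.** *Let $d,d'$ be $\mathbb Z$-gradings of weight $1$. Suppose there is a function $h:Q_0\to\mathbb Z$ such that*
$$d'(a)=d(a)+h(v)-h(u)\quad\text{for every linked arrow }a:u\to v.$$
*Then $\mathcal T_d$ and $\mathcal T_{d'}$ are triangle equivalent.*

Step 2 below is a graded version of the principle that a decomposition of a cluster tilting subcategory decomposes the ambient 2-Calabi–Yau category; compare [ZZ].

*Proof.* Given a $d$-graded module $X$, lower all degrees in $e_vX$ by $h(v)$. The result is graded for the grading $a\mapsto d(a)+h(v)-h(u)$, now defined on all arrows $a:u\to v$. This gives an isomorphism of graded module categories that does not change underlying modules. So we may assume $h=0$.

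Consider the $\mathbb Z^2$-grading $\hat d=(d,\,d'-d)$, of weight $\omega=(1,0)$. In $\widehat{\mathcal T}=\mathcal T_{\hat d}$ put
$$\mathcal U_j=\operatorname{add}\{T(i,j):i\in\mathbb Z\}.$$
Let $\mathcal B_j$ consist of the direct summands of cones of morphisms in $\mathcal U_j$. Then $\mathcal B_0(i,j)=\mathcal B_j$ for all $i,j$.

*Step 1: $\operatorname{Hom}(\mathcal U_j,\mathcal U_{j'})=0$ for $j\ne j'$.*

Consider a generator $T_i\to T_{i'}$ from (F2) that is given by an arrow $a$ and is nonzero in the stable category. Neither module is projective, so $i<i'<i^+<i'^+\le l$. Thus $a$ is linked, and the second coordinate of $\hat d(a)$ is zero. The other generators have degree $(0,0)$. Hence $\underline{\operatorname{End}}_A(T)$ is concentrated in degrees $\mathbb Z\times\{0\}$, and the claim follows from (2.1).

*Step 2: the $\mathcal B_j$ are mutually orthogonal thick subcategories.*

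By Step 1, every morphism in $\mathcal U$ is a finite direct sum of morphisms in the various $\mathcal U_j$. By Lemma 2.2(2) and the Krull–Schmidt property, every indecomposable object lies in some $\mathcal B_j$. Step 1 and $\operatorname{Hom}(\mathcal U,\mathcal U[1])=0$ give
$$\operatorname{Hom}(\mathcal U_j,\mathcal B_{j'})=0\qquad(j\ne j').\tag{3.1}$$

Let $U\in\mathcal U_j$ be indecomposable, and let $U'\in\mathcal U_{j'}$ with $j'\neq j$. Then $\operatorname{Hom}(U[-1],U')=0$. By Lemma 2.2(1) and Step 1,
$$\operatorname{Hom}(U[-1],U'[1])\cong D\operatorname{Hom}(U',U(-\omega))=0,$$
since $U(-\omega)\in\mathcal U_j$. Therefore $\operatorname{Hom}(U[-1],\mathcal B_{j'})=0$ for all $j'\ne j$, so the indecomposable object $U[-1]$ lies in $\mathcal B_j$. Thus $\mathcal U_j[-1]\subset\mathcal B_j$ for all $j$.

By (3.1), we now have $\operatorname{Hom}(\mathcal U_j,\mathcal U_{j'}[t])=0$ for $t=-1,0,1$ and $j\neq j'$. Hence
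$$\operatorname{Hom}(\mathcal B_j,\mathcal B_{j'})=0\qquad(j\ne j').$$

It follows that $\mathcal B_j=\{X:\operatorname{Hom}(\mathcal B_{j'},X)=0\ \forall j'\ne j\}$, so $\mathcal B_j$ is closed under extensions. It contains $\mathcal U_j[-1]$ and $\mathcal U_j$, so it is closed under $[-1]$. Finally, if $X\in\mathcal B_j$ is indecomposable and $X[1]\in\mathcal B_{j'}$, then $X\in\mathcal B_{j'}$, which forces $j'=j$. So $\mathcal B_j$ is closed under $[1]$ too.

*Step 3: $\mathcal T_d\simeq\mathcal B_0\simeq\mathcal T_{d'}$.*

Let $\pi:\mathbb Z^2\to\mathbb Z$ be either $(i,j)\mapsto i$ or $(i,j)\mapsto i+j$. Then $\pi\hat d$ is $d$ or $d'$, respectively. Coarsening the grading gives a triangle functor $\pi_*:\widehat{\mathcal T}\to\mathcal T_{\pi\hat d}$. By (2.1),
$$\operatorname{Hom}(\pi_*X,\pi_*Y)=\bigoplus_{g\in\ker\pi}\operatorname{Hom}(X,Y(g)).$$
Every nonzero $g\in\ker\pi$ has nonzero second coordinate. By Step 2, $\pi_*$ is therefore fully faithful on $\mathcal B_0$.

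Idempotents split in $\mathcal B_0$, so its essential image is a thick subcategory. This image contains all degree shifts of $T$. By Lemma 2.2(2) it is all of $\mathcal T_{\pi\hat d}$. ∎

## 4. Proof of Theorem B

We reduce to the case $A_0=kQ$, where a truncation of $A$ is tilting. This kind of construction goes back to Yamaura [Y] and is used in [K1] and [KMY]. I claim no novelty for it, but include a proof of the form we need.

**Proposition 4.1.** *Suppose $A_0=kQ$. Then $V=\bigoplus_{i\ge1}A(i)_{\ge0}$ is a tilting object of $\mathcal T=\mathcal T(Q,w)$. Its endomorphism algebra $\Lambda$ satisfies $\operatorname{gl.dim}\Lambda\le2$ and $\mathcal T\simeq\mathsf D^{\rm b}(\operatorname{mod}\Lambda)$.*

*Proof.* Put $H=kQ$. The sum defining $V$ is finite, and $V\in\operatorname{Sub}^{\mathbb Z}A$.

*Positive extensions.* Let $X\in\operatorname{Sub}^{\mathbb Z}A$ be concentrated in degrees $\ge0$. Its minimal projective resolution $P_\bullet$ is also concentrated in degrees $\geq 0$, so
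$$\operatorname{Hom}^{\mathbb Z}_A(P_\bullet,A(i)_{\ge0})=\operatorname{Hom}^{\mathbb Z}_A(P_\bullet,A(i)).$$
By (F1),
$$\operatorname{Hom}_{\mathcal T}(X,V[j])=0\qquad(j>0).\tag{4.1}$$
This applies to $X=V$ and to $X=V(-1)$.

*Negative extensions.* The module $V$ is generated by $V_0=\bigoplus_{i\ge1}A_i$. Each $A_i$ is a quotient of $\Pi_i$, so (F3) gives $\operatorname{Hom}_H(V_0,H)=0$. Since $A_0=H$ and $A_m=0$ for $m<0$, we obtain $\operatorname{Hom}^{\mathbb Z}_A(V,A(m))=0$ for all $m\le0$. For $j\ge1$, the syzygy $\Omega^jV$ embeds in a sum of such modules $A(m)$. Hence $\operatorname{Hom}_{\mathcal T}(V,V[-j])=0$.

*Generation.* We first show by induction on $i\ge1$ that all modules concentrated in degree $-i$ lie in $\operatorname{thick}V$. The module $A(i)/A(i)_{\ge0}$ lies in $\operatorname{thick}V$. It surjects onto $H(i)$, with kernel concentrated in degrees $-i+1,\dots,-1$. By induction $H(i)\in\operatorname{thick}V$. This suffices because $H$ has finite global dimension.

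Next we show by induction on $i\ge0$ that all modules concentrated in degree $i$ lie in $\operatorname{thick}V$. The module $(DA)(-i)$ has finite projective dimension, so it is zero in $\mathcal T$. It contains $(DH)(-i)$, with quotient concentrated in degrees $<i$. Hence $(DH)(-i)\in\operatorname{thick}V$, which again suffices.

Every graded module has a finite filtration by modules concentrated in one degree. So $\operatorname{thick}V=\mathcal T$, and $V$ is tilting.

*Global dimension.* By (F4), $\Lambda$ has finite global dimension and $\mathcal T\simeq\mathsf D^{\rm b}(\operatorname{mod}\Lambda)$. By Lemma 2.2(1) and the uniqueness of Serre functors, $V(-1)[2]$ corresponds to $D\Lambda$. For $j>2$, (4.1) gives
$$\operatorname{Ext}^j_\Lambda(D\Lambda,\Lambda)=\operatorname{Hom}_{\mathcal T}(V(-1),V[j-2])=0.$$
For a nonzero algebra of finite global dimension, the largest $j$ with $\operatorname{Ext}^j_\Lambda(D\Lambda,\Lambda)\ne0$ is the global dimension. So $\operatorname{gl.dim}\Lambda\le2$. ∎

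*Proof of Theorem B.* Let $(x_v)$ be a marking. Write $x_v=z_v+l\,h(v)$ with $1\le z_v\le l$. The $z_v$ are distinct, since $u_{z_v}=v$. For an arrow $a:u\to v$ of $\overline Q$, put
$$d'(a)=\begin{cases}0&\text{if }z_u<z_v,\\ 1&\text{if }z_u>z_v.\end{cases}$$
This is a grading of weight $1$.

For a linked arrow $\alpha:u\to v$ of $Q$, the marking condition reads
$$0<z_v-z_u+l\,(h(v)-h(u))<l.$$
It forces $h(v)-h(u)=d'(\alpha)$. So the hypothesis of Theorem 3.1, with $d=\deg$, holds for $\alpha$, and hence also for $\alpha^*$. We conclude that $\mathcal T(Q,w)\simeq\mathcal T_{d'}$.

The arrows of $d'$-degree zero form an acyclic quiver $Q'$ with the same underlying graph as $Q$. Changing the sign of one arrow in each reversed pair $\{\alpha,\alpha^*\}$ identifies $(\Pi,d')$ with the graded preprojective algebra of $Q'$. This identification preserves the ideals $I_u$. Thus $\mathcal T_{d'}\simeq\mathcal T(Q',w)$.

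The numbers $z_v$ increase along every path of $Q'$, so the vertex sequence of such a path is a subword of $\mathbf w$. The preprojective relations have degree one. By Lemma 2.1, the degree zero part of $(A,d')$ is therefore $kQ'$. Now apply Proposition 4.1 to $(Q',w)$. ∎

## 5. Proof of Theorem C

Let $\mathfrak r$ be the ideal of $A$ generated by the arrows. Put $S=A/\mathfrak r=\bigoplus_vke_v$, concentrated in degree zero. We prove two opposing estimates for the graded spaces $\operatorname{Tor}^A_j(S,S)$.

The first bounds the growth of powers of the Serre functor, in the spirit of the Serre dimensions of [EL].

**Lemma 5.1.** *Let $M$ be a silting object of $\mathcal T(Q,w)$, and let $s\ge0$ be an integer with $\operatorname{Hom}(M,M[-j])=0$ for all $j>s$. Then there is a constant $C$ such that*
$$\operatorname{Tor}^A_j(S,S)_m=0\qquad\text{whenever } m\ge0\text{ and } j>(2+s)m+C.$$

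*Proof.* Let $F$ be the triangle autoequivalence $(-1)[2+s]$. Put
$$\mathcal X=\{X:\operatorname{Hom}(M,X[j])=0\ \forall j>0\}.$$
For $j>0$, Lemma 2.2(1) gives
$$\operatorname{Hom}(M,FM[j])\cong D\operatorname{Hom}(M,M[-s-j])=0.$$
So $FM\in\mathcal X$, and (F5) gives $F\mathcal X\subset\mathcal X$. Hence $\operatorname{Hom}(M,F^mM[j])=0$ for all $m\ge0$ and $j>0$.

The object $S$ is obtained from $M$ by finitely many shifts, cones and summands. So there is a constant $C\ge1$, independent of $m$, with $\operatorname{Hom}(S,F^mS[j])=0$ for all $m\ge0$ and $j>C$. By (F1),
$$\operatorname{Ext}^j_{\operatorname{mod}^{\mathbb Z}A}(S,S(-m))=0\qquad\text{for } j>(2+s)m+C.$$
This space is dual to $\operatorname{Tor}_j^A(S,S)_m$. ∎

**Proposition 5.2.** *Suppose $\mathbf w$ has a race with $N$ laps and degree $b$. Then there is a constant $C'$ such that, for every $t\ge1$,*
$$\operatorname{Tor}^A_{2Nt}(S,S)_m\ne0\qquad\text{for some } 0\le m\le bt+C'.$$

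*Proof.* For $i<i'$ put $\rho_{i,i'}=a_i\cdots a_{i'-1}$. Let $f(i)$ be the least $i'>i$ such that $v_iv_{i+1}\cdots v_{i'}$ is not a subword of $\mathbf w$. The function $f:\mathbb Z\to\mathbb Z$ is weakly increasing.

Let $B$ be the path algebra, with local units, of the infinite quiver $\cdots\to i\to i+1\to\cdots$, modulo the paths from $i$ to $f(i)$ for all $i$. The path from $i$ to $i'\geq i$ is nonzero in $B$ exactly when $i'<f(i)$. Write $E_i$ and $E_i'$ for the simple right and left $B$-modules at $i$.

*Step 1: for $i<i'$ and $j\ge1$, the space $\operatorname{Tor}^B_j(E_i,E'_{i'})$ is a direct summand of $\operatorname{Tor}^A_j(S,S)_{\deg\rho_{i,i'}}$.*

Let $\Phi$ be the free group on $Q_1$. Grade $k\overline Q$ by $\Phi\times\mathbb Z$, giving $\alpha$ the multidegree $(\alpha,1)$ and $\alpha^*$ the multidegree $(\alpha^{-1},1)$. The preprojective relations are homogeneous, so by Lemma 2.1 the algebra $A$ inherits this grading.

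Since $a_{t+1}\ne a_t^*$ for all $t$, the path $\rho_{i,i'}$ spells a reduced word in $\Phi$. It is therefore the only path of its multidegree. The preprojective ideal is zero in this multidegree, because every path occurring in an element of that ideal has a factor $aa^*$. By Lemma 2.1, $\rho_{i,i'}\ne0$ in $A$ exactly when $i'<f(i)$. The same applies to each of its subpaths.

Now $\operatorname{Tor}^A_\bullet(S,S)$ is the homology of the reduced bar complex. Its terms are $\mathfrak r^{\otimes_Sj}$, and its differential is the alternating sum of the multiplications of adjacent factors. It is the direct sum of its multihomogeneous components.

In the multidegree of $\rho_{i,i'}$, the $j$-th term has as a basis the tensors
$$\rho_{i_0,i_1}\otimes\cdots\otimes\rho_{i_{j-1},i_j},\qquad i=i_0<\dots<i_j=i',\quad i_{t+1}<f(i_t)\ \text{ for } 0\le t<j.$$
The part of the reduced bar complex of $B$ running from $i$ to $i'$ has the same basis and the same differential. This proves Step 1.

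*Step 2: a $B$-module of infinite projective dimension.*

We use the usual description of syzygies over Nakayama algebras; compare [Gu]. For $i\le i'\le f(i)$, let $[i,i')$ be the uniserial right $B$-module with composition factors $E_i,\dots,E_{i'-1}$, from the top down. It is zero if $i=i'$. The projective cover of $E_i$ is $[i,f(i))$, so
$$\Omega[i,i')=[i',f(i))\qquad\text{for } i<i'\le f(i).\tag{5.1}$$

For $t\in\mathbb Z$ put
$$\xi_t=\min\{i:x_i>tl\},\qquad\eta_t=\min\{i:y_i>tl\}.$$
If $i=\xi_t$, then $x_{i-1}\le tl<x_i$, so $x_i=\operatorname{nx}_{v_i}(tl)$. Hence $x_i-tl,\ x_{i+1}-tl,\dots$ are the positions of the leftmost embedding of $v_iv_{i+1}\cdots$ into the periodic word $u_1u_2\cdots$. Thus $v_i\cdots v_{i'}$ is a subword of $\mathbf w$ exactly when $x_{i'}\le(t+1)l$. The same reasoning applies to $y$. Together with periodicity, this gives
$$f(\xi_t)=\xi_{t+1},\qquad f(\eta_t)=\eta_{t+1},\qquad\xi_{t+N}=\xi_t+r.\tag{5.2}$$

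From $x_i<y_i<x_i+l$ we get $\eta_t\le\xi_t\le\eta_{t+1}$. Both inequalities are strict:

* if $\eta_t=\xi_t=i$, then $x_i=\operatorname{nx}_{v_i}(tl)=y_i$, a contradiction;
* if $\xi_t=\eta_{t+1}=i$, then $y_i=\operatorname{nx}_{v_i}((t+1)l)=x_i+l$, a contradiction.

So $\eta_0<\xi_0<\eta_1<\xi_1<\cdots$. By (5.1) and (5.2), the successive syzygies of $[\eta_0,\xi_0)$ are
$$[\xi_0,\eta_1),\quad[\eta_1,\xi_1),\quad[\xi_1,\eta_2),\quad\dots$$
All of them are nonzero.

*Step 3: the estimate.*

By Step 2, some composition factor $E_i$ with $\eta_0\le i<\xi_0$ has infinite projective dimension. By (5.1), the nonzero module $\Omega^{2Nt}E_i$ has top $E_{i'}$, where $i'=f^{Nt}(i)$. Hence $\operatorname{Tor}^B_{2Nt}(E_i,E'_{i'})\ne0$.

By monotonicity and (5.2), $i'\le f^{Nt}(\xi_0)=\xi_0+tr$. So
$$0\le\deg\rho_{i,i'}\le\deg\rho_{i,\xi_0}+bt.$$
Step 1 completes the proof, with $C'=\deg\rho_{i,\xi_0}$. ∎

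*Proof of Theorem C.* Suppose the conclusion fails for a silting object $M$. Then the hypothesis of Lemma 5.1 holds for an integer $s$ with $0\le s<2(N-b)/b$. Comparing that lemma with Proposition 5.2 gives
$$2Nt\le(2+s)(bt+C')+C\qquad\text{for all }t\ge1.$$
Hence $2N\le(2+s)b$, that is, $s\ge2(N-b)/b$. This is a contradiction. ∎

## 6. Proofs of Theorems A and D

For a linked arrow $a:u\to v$ of $\overline Q$, define
$$\phi_a:Z_u\to Z_v,\qquad\phi_a(x)=\operatorname{nx}_v(x)-l\deg a.$$
This map is weakly increasing and commutes with translation by $l$. Call a path *linked* if all its arrows are linked. For a linked path $\rho=a_0\cdots a_{n-1}$, put $\phi_\rho=\phi_{a_{n-1}}\circ\cdots\circ\phi_{a_0}$. Trivial paths give identity maps.

Let $\alpha:u\to v$ be a linked arrow of $Q$. The inequality $x_u<x_v$ is equivalent to $\phi_\alpha(x_u)\le x_v$, and $x_v<x_u+l$ is equivalent to $\phi_{\alpha^*}(x_v)\le x_u$. So $(x_v)$ is a marking if and only if
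$$\phi_a(x_u)\le x_v\qquad\text{for every linked arrow }a:u\to v\text{ of }\overline Q.\tag{6.1}$$

**Lemma 6.1.** *Suppose $\phi_\gamma(x)\le x$ for every linked cycle $\gamma$ and every $x$ in the domain of $\phi_\gamma$. Then $\mathbf w$ has a marking.*

*Proof.* For a letter $v$, consider all numbers $\phi_\rho(z)$, where $1\le z\le l$ and $\rho$ is a linked path from $u_z$ to $v$. Trivial paths show that this set is nonempty.

If $\rho$ repeats a vertex, then $\rho=\rho'\gamma\rho''$ for a cycle $\gamma$. The hypothesis and monotonicity give $\phi_\rho(z)\le\phi_{\rho'\rho''}(z)$. Only finitely many paths repeat no vertex, so the set has a maximum $x_v\in Z_v$.

Appending a linked arrow $a:u\to v$ to a path that attains $x_u$ proves (6.1). ∎

**Lemma 6.2.** *For a linked cycle $\gamma$ of length $n$ and every $x$ in the domain of $\phi_\gamma$,*
$$\phi_\gamma(x)\le x+\big(\lfloor n/2\rfloor-\deg\gamma\big)\,l .$$

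*Proof.* Let $u\to v$ be linked and let $z\in\mathbb Z$. The word $u_{z+1}\cdots u_{z+l}$ is a cyclic rotation of $\mathbf w$, so it still contains $uvuv$ or $vuvu$. In particular it contains $uv$. Therefore
$$\operatorname{nx}_v(\operatorname{nx}_u(z))\le z+l.\tag{6.2}$$

Let $v_0,\dots,v_n=v_0$ be the vertices of $\gamma$. Put $z_0=x$ and $z_{i+1}=\operatorname{nx}_{v_{i+1}}(z_i)$. Then $\phi_\gamma(x)=z_n-l\deg\gamma$. Put $t=\lfloor n/2\rfloor$. Applying (6.2) $t$ times gives $z_{2t}\le x+tl$. This settles the case of even $n$.

If $n=2t+1$, then $z_{2t}\in Z_{v_{2t}}$ and $x+tl\in Z_{v_0}$, and these sets are disjoint. So $z_{2t}<x+tl$, and hence $z_n=\operatorname{nx}_{v_0}(z_{2t})\le x+tl$. ∎

**Proposition 6.3.** *Let $\gamma$ be a cycle with vertices $v_0,\dots,v_{n-1}$, and suppose $p=p(\gamma)$ and $q=q(\gamma)$ satisfy $p\ge q+2$. Put*
$$w=(s_{v_{n-1}}\cdots s_{v_1}s_{v_0})^2.$$
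*Then every silting object $M$ of $\mathcal T(Q,w)$ has $\operatorname{Hom}(M,M[-j])\ne0$ for some $j\ge(p-q-1)/q$. In particular there is no tilting object.*

*Proof.* We have $n\ge4$. The full subquiver on $v_0,\dots,v_{n-1}$ is connected and not Dynkin, so the corresponding parabolic subgroup is irreducible and infinite. Powers of Coxeter words in such a group are reduced [Sp]; see also [BIRS, Proposition III.3.1]. Hence the displayed word is reduced. It has length $l=2n$, and $Z_{v_i}=-i+n\mathbb Z$.

Extend $\gamma$ periodically. Since $n\geq3$, we have $a_{i+1}\neq a_i^*$. Put
$$x_i=i(n-1),\qquad y_i=x_i+n,\qquad r=2n.$$
This is a race with $N=n-1$ laps and degree $b=2q$. Since $N-b=p-q-1>0$, Theorem C applies. ∎

*Proof of Theorem A.* The implication (2)⇒(1) is clear.

(1)⇒(3). If $Q$ is not nearly balanced, then some cycle, reversed if necessary, has $p\ge q+2$. Proposition 6.3 shows that (1) fails.

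(3)⇒(2). Every cycle of length $n$ has $\deg\gamma\ge\lfloor n/2\rfloor$. By Lemmas 6.2 and 6.1, every reduced word has a marking. Apply Theorem B. ∎

*Proof of Theorem D.* We show that for an alternating reduced word $\mathbf w$ the following are equivalent:

* (i) $\mathcal T(Q,w)$ has a tilting object;
* (ii) $\phi_\gamma(x)\le x$ for all linked cycles $\gamma$ and all $x$;
* (iii) $\mathbf w$ has a marking.

Lemma 6.1 gives (ii)⇒(iii), and Theorem B gives (iii)⇒(i).

Suppose (ii) fails for a cycle $\gamma$ of length $n$ starting at $v_0$. Cycles of length two have degree one, so Lemma 6.2 forces $n\ge3$. Hence the periodic extension of $\gamma$ satisfies $a_{i+1}\ne a_i^*$.

Since $\mathbf w$ is alternating, each map $\operatorname{nx}_{v_{i+1}}:Z_{v_i}\to Z_{v_{i+1}}$ is an increasing bijection. So $\phi_\gamma$ is an increasing bijection of the ordered set $Z_{v_0}\cong\mathbb Z$. It therefore moves every element by the same number $\sigma$ of places, and $\sigma>0$ by the choice of $\gamma$.

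Let $\mu$ be the number of occurrences of $v_0$ in $\mathbf w$. Then $\phi_\gamma^{\,\mu}(x)=x+\sigma l$ for all $x$. Also $\mu\ge2$, because $\gamma$ is linked.

Choose $x_0<y_0<x_0+l$ in $Z_{v_0}$. Define $x_i,y_i$ for all $i\in\mathbb Z$ using the bijections $\operatorname{nx}_{v_{i+1}}$ and their inverses. These preserve the strict inequalities $x_i<y_i<x_i+l$. We obtain a race with
$$r=\mu n,\qquad b=\mu\deg\gamma,\qquad N=b+\sigma>b.$$
By Theorem C, (i) fails. ∎

## 7. Consequences

The first consequence determines exactly which graphs share the orientation-independent property proved for trees in [KMY].

**Corollary 7.1.** *Let $\Gamma$ be a finite graph without loops, possibly with multiple edges. The category $\mathcal T(Q,w)$ has a tilting object for every acyclic orientation $Q$ of $\Gamma$ and every $w$ if and only if $\Gamma$ has no cycle of length at least four.*

*Proof.* In an acyclic orientation, cycles of length two or three satisfy $|p-q|\le1$. Conversely, let $v_0,\dots,v_{n-1}$ be a cycle with $n\ge4$. Orient $\Gamma$ by a total order in which $v_0<\dots<v_{n-1}$. The cycle then has $(p,q)=(n-1,1)$. In both cases apply Theorem A. ∎

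**Corollary 7.2.** *Let $Q$ be connected and not Dynkin. Let $c'$ be the product of all simple reflections in any order, and let $m\ge2$. For a cycle $\gamma$, let $q'(\gamma)$ be the number of its arrows $u\to v$ such that $v$ precedes $u$ in $c'$. Then $\mathcal T(Q,c'^{\,m})$ has a tilting object if and only if*
$$q'(\gamma)\le m\,q(\gamma)\qquad\text{for every cycle }\gamma.$$
*In particular, $\mathcal T(Q,c^{-m})$ has a tilting object if and only if $p(\gamma)\le m\,q(\gamma)$ for every cycle $\gamma$.*

*Proof.* The word is reduced by [Sp]. It is alternating, every arrow is linked, and $l=m|Q_0|$. The map $\operatorname{nx}_v:Z_u\to Z_v$ passes to the next copy of $c'$ exactly when $v$ precedes $u$. Hence
$$\phi_\gamma(x)=x+|Q_0|\big(q'(\gamma)-m\,q(\gamma)\big).$$
Now use condition (ii) in the proof of Theorem D. For $c'=c^{-1}$ we have $q'=p$. ∎

Finally, although silting objects always exist by [K2], they can all be arbitrarily far from tilting.

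**Corollary 7.3.** *Let $n\ge4$, let $Q$ be $1\to2\to\cdots\to n$ with an additional arrow $1\to n$, and let $w=(s_n\cdots s_1)^2$. Then every silting object $M$ of $\mathcal T(Q,w)$ has $\operatorname{Hom}(M,M[-j])\neq0$ for some $j\ge n-3$.*

*Proof.* Apply Proposition 6.3 with $(p,q)=(n-1,1)$. ∎
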